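\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=95pt,bottom=80pt,left=85pt,right=85pt,footskip=35pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{Thm}{Main Theorem}
\newtheorem*{ThmWeb}{Theorem~\ref{web}}
\newtheorem*{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theorem}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\age}{\operatorname{age}}

\begin{document}

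\title{Rationality and unirationality of threefolds with big tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the birational type of a smooth projective threefold $X$ with big tangent bundle, with no assumption on $-K_X$ or on the Picard number.
We show that $X$ is birationally ruled as soon as it has a fibration, or its minimal model program ends with one.
In particular, rationally connected conic bundles and del Pezzo fibrations with big tangent bundle are rational.
If the program ends with a Fano threefold, we show that $X$ is unirational, apart from one class of non-Gorenstein Fano threefolds which is left open.
The proofs use invariants of binary forms and the geometry of webs of rational curves.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$ unless another one is named.
For a smooth projective variety $X$, let $\Pi:\PP(T_X)\to X$ be the bundle of rank one quotients of the tangent bundle, and let $\zeta$ be its tautological class.
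The bundle $T_X$ is called big if $\zeta$ is big.

By Miyaoka's theorem \cite{Miy}, a variety with big tangent bundle is uniruled.
More precise results are known for special classes.
Toric varieties have big tangent bundle \cite{Hsi}, and a del Pezzo surface has big tangent bundle exactly when its degree is at least $5$ \cite{HLS}.
Further surfaces are treated in \cite{KKL2,KK}.
H\"oring and Liu \cite{HL} show that the quintic del Pezzo threefold $V_5$ is the only Fano manifold of Picard number one and dimension at least two which has big tangent bundle and contains a rational curve with trivial normal bundle.
They deduce that $\PP^3$, the quadric and $V_5$ are the only smooth Fano threefolds of Picard number one with big tangent bundle.
For Fano threefolds of Picard number two, Kim, Kim and Lee \cite{KKL} prove that bigness is equivalent to $(-K_X)^3\geq 34$.

All the threefolds on these two lists are rational.
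We ask whether bigness restricts the birational type of an arbitrary threefold, where no classification is available.

A \emph{fibration} of a normal projective variety $X$ is a dominant rational map $X\dashrightarrow B$, with $0<\dim B<\dim X$, which restricts to a smooth proper morphism with connected fibers between smooth dense open subsets.
For a Fano variety $Y$, we write $l(Y)$ for the least anticanonical degree of a rational curve through a general point.
Since a threefold with big tangent bundle is uniruled, its minimal model program ends with a Mori fiber space.

\begin{Thm}
Let $X$ be a smooth projective threefold with big tangent bundle, and let $Y\to B$ be a Mori fiber space obtained from $X$ by the minimal model program.
\begin{itemize}
\item[(a)] If $\dim B>0$, or if $X$ itself has a fibration, then $X$ is birationally ruled.
If moreover $X$ is rationally connected, then it is rational.
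\item[(b)] If $\dim B=0$, then $X$ is unirational, except possibly when $Y$ is non-Gorenstein and $l(Y)=3$.
\end{itemize}
\end{Thm}

We have not been able to remove the exception in (b).
It concerns singular Fano threefolds whose general minimal rational curve lies in the smooth locus and has the anticanonical degree of a line on a quadric.
We know no counterexample among them.
Part (a) has no exception, and it gives the following.

\begin{Cor}
\begin{itemize}
\item[(a)] A threefold which is not rationally connected has a smooth projective model with big tangent bundle if and only if it is birationally ruled.
\item[(b)] Let $X$ be a smooth projective threefold which is a conic bundle over a rational surface or a del Pezzo fibration over $\PP^1$.
If $T_X$ is big, then $X$ is rational.
\end{itemize}
\end{Cor}

The main step towards part (b) of the Main Theorem is a birational counterpart, for threefolds of any Picard number, of the theorem of H\"oring and Liu.

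\begin{ThmWeb}
Let $X$ be a smooth projective threefold with big tangent bundle, and let $\Kk$ be an irreducible family of rational curves with trivial normal bundle on $X$.
If the tangent directions of the members of $\Kk$ through a general point span the tangent space, then $X$ is unirational.
\end{ThmWeb}

The method for part (a) is as follows.
Let $X\dashrightarrow S$ be a conic bundle without a rational section, with discriminant $\Delta$.
The leading term of a symmetric tensor on $X$ is a binary form on the generic fiber.
This form is semistable, because an unstable form has a rational root.
One of its invariants is therefore a nonzero symmetric tensor on $S$, and we show that it is regular on the orbifold $(S,\frac12\Delta)$.
This leads to the cases which appear in Iskovskikh's rationality criterion \cite{Isk}.
The only one that can be irrational is that of a plane quintic, and we exclude it directly.

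For part (b), we follow \cite{HLS,HL,KKL} in using the total dual VMRT.
Bigness bounds the variation of the curves which meet a given rational curve with trivial normal bundle.
We turn this bound into a unirational parametrization.

\medskip

The paper is arranged in five further sections.

Section~2 collects three lemmas on symmetric tensors.
In Section~3, we prove the descent along a conic bundle (Proposition~\ref{descent}) and treat the plane quintic (Lemma~\ref{quintic}).
Section~4 proves part (a) of the Main Theorem and the Corollary.

Section~5 studies rational curves with trivial normal bundle (Theorem~\ref{web} and Proposition~\ref{coplanar}).
In Section~6, we apply this to the minimal rational curves on $Y$ and prove part (b).

\smallskip

Our results suggest the following statement.
It would remove the exception in (b) and strengthen unirationality to rationality.

\smallskip
\noindent{\bf Conjecture.}
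Every smooth projective threefold with big tangent bundle is birationally ruled.
\smallskip

Table~\ref{the_table} lists the cases of the proof.
There $p$ is the dimension of a family of rational curves of degree $l(Y)$ through a general point of $Y$.

\begin{table}[ht]\small\centering
\begin{tabular}{l|l|c}
\hline
Mori fiber space & $X$ & Proof\\
\hline
conic bundle & birationally ruled & \ref{conic}\\
del Pezzo fibration & birationally ruled & \ref{fibration}\\
Fano, $p=0$ & unirational & \ref{case0}\\
Fano, $p=1$, Gorenstein & rational & \ref{case1}\\
Fano, $p=1$, non-Gorenstein & open & \\
Fano, $p=2$ & unirational & \ref{case2}\\
\hline
\end{tabular}
\vspace{1em}
\caption{Threefolds $X$ with big tangent bundle.}
\label{the_table}
\end{table}

\section{Symmetric Tensors and some Consequences of Bigness}

In this section, we extend bigness to singular varieties and prove two lemmas which will be used repeatedly.

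\medskip

A \emph{symmetric tensor} on a normal projective variety $X$ is a section of $\Sym^mT_X$ over the smooth locus, for some $m>0$.
We call $T_X$ big if some nonzero symmetric tensor vanishes on an effective ample divisor.
For smooth $X$, this agrees with the definition above by Kodaira's lemma.
Taking powers, we then find a nonzero symmetric tensor vanishing on any prescribed effective divisor.

\begin{Lem}\label{basic}
Let $X$ be a normal projective variety with $T_X$ big.
\begin{itemize}
\item[(a)] If $X\dashrightarrow X'$ is a birational map to a normal projective variety whose inverse contracts no divisor, then $T_{X'}$ is big.
\item[(b)] If $F$ is the generic fiber of a fibration of $X$, then $T_F$ is big.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), take a tensor vanishing on the strict transform of an ample divisor of $X'$.
It is regular in codimension one on $X'$.

For (b), note that $T_X|_F$ is an extension of a trivial bundle by $T_F$.
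So $\Sym^mT_X|_F$ is filtered by sums of bundles $\Sym^iT_F$.
If $A$ is ample, a nonzero section of $\Sym^mT_X(-A)$ gives a nonzero section of some $\Sym^iT_F(-A)$, and necessarily $i>0$.
\end{proof}

The second part of the next lemma, with its proof, is \cite[Lemma~2.2]{KKL} in a slightly wider setting.

\begin{Lem}\label{repeat}
Let $\xi$ be a big divisor on a normal $\QQ$-factorial projective variety.
Let $D_1,\ldots,D_n$ be prime divisors, each $D_i$ being swept out by a family of curves $C_i$ with $\xi.C_i=0$.
\begin{itemize}
\item[(a)] We have $D_i.C_i<0$.
\item[(b)] There is no relation $\sum c_iD_i\sim_\QQ\xi+G$ with rational $c_i\geq0$ and $G$ effective.
\end{itemize}
\end{Lem}

\begin{proof}
Write $\xi\sim_\QQ A+N$ with $A$ ample and $N$ effective.
Then $N.C_i<0$.
A general $C_i$ lies in no component of $N$ other than $D_i$, which proves (a).

For (b), suppose that $\sum n_iD_i\sim k\xi+G'$ with integers $n_i\geq0$, $k>0$ and $G'$ effective.
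Choose $A$ so that $A+\sum n_i'D_i$ is ample whenever $0\leq n_i'\leq n_i$.
Let $m$ be minimal with $|m\xi-A|\neq\emptyset$, and let $M$ be a member.
If $M-\sum n_i'D_i$ is effective, then it is negative on every $C_j$ and so contains every $D_j$.
By induction, $M-\sum n_iD_i$ is effective.
Hence $|(m-k)\xi-A|\neq\emptyset$, a contradiction.
\end{proof}

Let $C$ be a smooth conic over a field $K\supseteq\CC$.
In a coordinate $z$ on $C_{\overline K}\cong\PP^1$, a section of $T_C^{\otimes i}$ has the form $P(z)\partial_z^i$ with $\deg P\leq 2i$.
By an \emph{invariant}, we mean a homogeneous $\mathrm{PGL}_2$-invariant complex polynomial of positive degree in the coefficients of $P$.
It does not depend on $z$, so it defines a polynomial function on $H^0(C,T_C^{\otimes i})$ over $K$.
By Hilbert's criterion, all invariants vanish at a nonzero section only if the section has a zero of order greater than $i$.
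Such a zero is unique, and hence is a $K$-point.

\begin{Lem}\label{invariant}
Let $v$ be a discrete valuation of $K$ which is trivial on $\CC$, and let $w$ be an extension of $v$ to $\overline K(C)$.
Let $z\in\overline K(C)$ be a unit for $w$ whose residue is transcendental over the residue field of $\overline K$.
Let $\sigma_b=g_b\partial_z^i$ be finitely many sections of $T_C^{\otimes i}$ such that $w(g_b)\geq\theta b+c$ for some constants $\theta,c$.
If $I$ is an invariant of degree $r$ and
\[
I\Big(\sum_b\sigma_b\lambda^b\Big)=\sum_bt_b\lambda^b\in K[\lambda],
\]
then $v(t_b)\geq\theta b+rc$.
\end{Lem}

\begin{proof}
By Abhyankar's inequality, $\overline K(C)$ and $\overline K$ have the same value group.
Factor $z$ into linear functions of some coordinate, and scale each factor to be a unit.
One factor $z'$ has transcendental residue.
Then $w$ is the \emph{Gauss valuation} of the coordinate $z'$: the value of a polynomial in $z'$ is the least value of its coefficients.
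The residue of $z$ is a nonconstant function of that of $z'$, so $dz/dz'$ is a unit.
We may thus assume $z=z'$.
Then every coefficient of $g_b$ has value at least $\theta b+c$, and the claim follows.
\end{proof}

\section{Descent along Conic Bundles}

In this section, we push symmetric tensors down to the base of a conic bundle.

\medskip

Let $X$ be a normal projective threefold and $\phi:X\dashrightarrow S$ a fibration over a smooth projective surface.
Assume that its generic fiber is a conic $C$ with no point over $K=\CC(S)$.
Let $\Delta\subseteq S$ be the union of the curves along which the class of $C$ in $\mathrm{Br}(K)$ has nonzero residue.
We call an irreducible curve on $S$ \emph{visible} if it is dominated by a prime divisor of $X$.
All but finitely many curves are visible.

Let $\Gamma\subseteq S$ be an irreducible curve, and let $(s,u)$ be local coordinates at its generic point with $\Gamma=\{s=0\}$.
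A rational section
\[
t=\sum_bt_b\,\partial_s^b\partial_u^{m-b}
\]
of $\Sym^mT_S$ is \emph{adapted} along $\Gamma$ if it is regular there and, in the case $\Gamma\subseteq\Delta$, satisfies $\ord_\Gamma t_b\geq b/2$ for all $b$.
The latter condition says that $t$ is regular in the frame $s^{1/2}\partial_s,\,\partial_u$, that is, on the local double cover branched along $\Gamma$.

\begin{Prop}\label{descent}
Assume that $T_X$ is big, and let $A\subseteq S$ be a visible curve.
Then for some $m\geq0$ there is a nonzero rational section $t$ of $\Sym^mT_S$ which is adapted along every visible curve and vanishes along $A$.
\end{Prop}

\begin{proof}
Let $g\neq0$ be a symmetric tensor on $X$ vanishing along a prime divisor which dominates $A$.
Let $V$ be the generic stalk of $T_S$.
The sequence
\[
0\to T_C\to T_X|_C\to V\otimes_K\Oo_C\to0
\]
filters the symmetric powers of $T_X|_C$.
If $i$ is the largest integer such that $g|_C$ is divisible by $T_C^{\otimes i}$, we get a leading term
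\[
0\neq\overline g\in H^0(C,T_C^{\otimes i})\otimes_K\Sym^jV.
\]
Regard $\overline g$ as a section of $T_C^{\otimes i}$ over the fraction field of $\Sym V$.
This field is purely transcendental over $K$, so $C$ has no point over it.
By Hilbert's criterion, there is an invariant $I$, say of degree $r$, with
\[
t:=I(\overline g)\neq0\quad\text{in }\Sym^{jr}V.
\]

Let $\Gamma=\{s=0\}$ be dominated by a prime divisor $G$ of $X$, and put $n=\ord_Gs$.
Choose $x$ and $z$ so that $(x,u,z)$ are local coordinates at the generic point of $G=\{x=0\}$.
In terms of the transcendence basis $(s,u,z)$, the sheaf $T_X$ is generated along $G$ by $x^{n-1}\partial_s$, $\partial_u$, $\partial_z$.
Hence, for $w=\frac1n\ord_G$,
\[
\overline g=\sum_bg_b\,\partial_z^i\,\partial_s^b\partial_u^{j-b}
\quad\text{with}\quad
w(g_b)\geq\Big(1-\frac1n\Big)b.
\]
If $g$ vanishes along $G$, we may add $1/n$ to this bound.
Lemma~\ref{invariant} now shows that $t$ is regular along $\Gamma$, that it vanishes along $A$, and that it is adapted along $\Gamma$ when $n\geq2$.

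It remains to treat the case $\Gamma\subseteq\Delta$ and $n=1$.
The class of $C$ vanishes in $\mathrm{Br}(\CC(X))$, so its residue along $\Gamma$ becomes a square in $\CC(G)$.
Thus $G$ is not geometrically irreducible over $\CC(\Gamma)$.
Let $K'\subseteq\overline{\CC(\Gamma)}((s))$ be the strict henselization of $K$ along $\Gamma$.
Over $K'$, the divisor $G$ splits into at least two components of multiplicity one.
By Hensel's lemma, each of them is met by sections at infinitely many points.
A coordinate on $C_{K'}$ taking the values $0,1,\infty$ on three general such sections restricts to a nonconstant function on the component.
So each component gives the Gauss valuation of a coordinate over $K'$.
By the theorem on elementary divisors, we can choose a new coordinate $z$ such that two of them are the Gauss valuations of $z$ and of $z'=z/s^k$, with $k\geq1$.

Put $\sigma=s\partial_s$ and $\vartheta=z\partial_z$ in the coordinates $(s,u,z)$.
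In the coordinates $(s,u,z')$, the field $s\partial_s$ is $\sigma+k\vartheta$.
Since $g$ is regular along $C$, it is a Laurent polynomial in $z$, and we expand it as
\[
g=\sum_{p,q,b}s^pz^q\,\partial_u^{j-b}\,\vartheta^i\,P_{p,q,b}(\sigma,\vartheta),
\]
where $P_{p,q,b}$ is a form of degree $b$ over $\overline{\CC(\Gamma)}$.
Regularity along the first component implies that $\sigma^{-p}$ divides $P_{p,q,b}$ when $p<0$.
Regularity along the second implies that $(\sigma+k\vartheta)^{-p-kq}$ divides it when $p+kq<0$.
These two linear forms are coprime, so
\[
b\geq-2p-kq\quad\text{whenever }P_{p,q,b}\neq0.
\]
The coefficient of $\vartheta^i\partial_s^b\partial_u^{j-b}$ in $\overline g$ is a combination of the corresponding monomials $s^{p+b}z^q$.
Under the Gauss valuation of $z/s^{k/2}$, such a monomial has value $p+b+kq/2\geq b/2$.
By Lemma~\ref{invariant}, $t$ is adapted along $\Gamma$.
\end{proof}

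The next lemma will exclude the conic bundles which come from cubic threefolds.

\begin{Lem}\label{quintic}
Let $\Delta\subseteq\PP^2$ be a nodal quintic, possibly reducible.
Then no nonzero section of $\Sym^mT_{\PP^2}$ is adapted along all components of $\Delta$ and vanishes along a curve.
\end{Lem}

\begin{proof}
Suppose that $t$ is such a section.
If $\Delta$ consists of five lines, then $t$ pulls back to a symmetric tensor on the $(\mathbb Z/2)^4$-cover branched along $\Delta$.
This cover is a smooth del Pezzo surface of degree $4$, whose tangent bundle is not big by \cite{HLS}.
So we may assume that some component of $\Delta$ is not a line.

View $\PP(T_{\PP^2})$ as the incidence variety of points and lines.
Then $\zeta=h+h'$, where $h$ and $h'$ come from the plane and its dual.
The tangent lines lift $\Delta$ to a smooth curve $\widetilde\Delta$.
For a branch $\{s=0\}$ of $\Delta$, put $p=\partial_u/\partial_s$.
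Then $(s,u,p)$ are local coordinates, and the lift of the branch is $\{s=p=0\}$.
Let $Z$ be the weighted blow-up of $\widetilde\Delta$ with weight $2$ for $s$ and weight $1$ for $p$.
Let $E_i$ be the exceptional divisor belonging to the component $\Delta_i$, and put
\[
\xi=h+h'-\sum_iE_i.
\]
Locally $t=\sum t_bp^{m-b}$ has weighted order at least $m$, so $m\xi-h$ is effective.
As $\xi$ has degree one on the general fiber of $Z\to\PP^2$, it follows that $\xi$ is big.

Let $D_i\subseteq Z$ be the strict transform of the preimage of $\Delta_i$.
If $\Delta_i$ is not a line, let $D_i'$ be that of the preimage of the dual curve.
Near a general point of $\widetilde\Delta_i$, the lift of the tangent line has $p$ vanishing to order $1$ and $s$ to order $2$.
So these lifts sweep out a surface $s=O(p^2)$, and
\[
D_i\sim d_ih-2E_i,\qquad D_i'\sim d_i'h'-2E_i,
\]
where $d_i$ and $d_i'$ are the degree and the class of $\Delta_i$.
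The divisor $D_i$ is swept out by fibers over the plane, and $D_i'$ by fibers over the dual plane.
Each of these curves has degree one on $E_i$, and hence degree zero on $\xi$.

Let $d'=\sum d_i'$.
If $d'\geq4$, then $\frac25+\frac2{d'}<1$, so $\frac15\sum D_i+\frac1{d'}\sum D_i'-\xi$ is $\QQ$-linearly equivalent to an effective divisor.
An irreducible nodal curve of degree $d\geq2$ has class at least $2d-2$.
So if $d'<4$, then $\Delta$ consists of a conic $\Delta_0$ and three lines $\Delta_1,\Delta_2,\Delta_3$, and
\[
\tfrac12D_0'+\tfrac13(D_1+D_2+D_3)\sim_\QQ\xi+\tfrac13(E_1+E_2+E_3).
\]
Both cases contradict Lemma~\ref{repeat}.
\end{proof}

\section{Threefolds with a Fibration}

In this section, we prove part (a) of the Main Theorem.
The minimal model program for the pair $(S,\frac12\Delta)$ used below follows \cite{Isk} and \cite{CI}.

\begin{Prop}\label{conic}
Let $X$ be a normal projective threefold with $T_X$ big.
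If $X$ has a fibration $\phi:X\dashrightarrow S$ over a surface, then $X$ is birationally ruled.
\end{Prop}

\begin{proof}
By Lemma~\ref{basic}, the generic fiber $C$ is a conic.
We may assume that it has no rational point, and we use the notation of Section~3.
It suffices to find
\[
\label{condition}\tag{$\dagger$}
\text{a smooth projective model $S$ with a ruling $S\to B$ whose fiber $f$ satisfies $\Delta.f\leq3$.}
\]
Indeed, $X$ is then birational over $\CC(B)$ to a conic bundle surface over $\PP^1$ with at most three singular geometric fibers.
This surface has a rational point by Tsen's theorem, so it is rational over $\CC(B)$ \cite[III.3.13]{Kol}.

Choose $S$ so that $\Delta$ has normal crossings and no divisor of $X$ is mapped to a point.
This is possible because only finitely many divisors are mapped to points, and each of them induces a divisorial valuation of $\CC(S)$.
Let $\alpha$ be the push-forward of a general complete intersection curve on $X$.
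Then $\alpha.\Gamma>0$ if $\Gamma$ is visible, and $\alpha.\Gamma=0$ otherwise.
In particular, $\alpha$ is nef.
Let $A$ be a general very ample curve, and let $t$ be given by Proposition~\ref{descent}.
We have $m>0$, since a principal divisor has degree zero on $\alpha$.
Put
\[
\kappa=-K_S-\tfrac12\Delta.
\]

\smallskip
\noindent\underline{Case 1: $\kappa.\alpha\leq0$.}
Suppose that some $\mathrm{SL}_2$-invariant of degree $r>0$ does not vanish at the binary form $t$.
Its value is a rational section of $-\frac{mr}2K_S$.
This section is regular along the visible curves, has order at least $mr/4$ along the visible components of $\Delta$, and vanishes along $A$.
So $\kappa.\alpha>0$, contrary to our assumption.
Therefore $t$ has a root of multiplicity $e>m/2$, which defines a foliation $\Gg\subseteq T_S$.

Let $\Delta^h$ be the union of the components of $\Delta$ which are not $\Gg$-invariant.
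A local generator of $\Gg$ is primitive in the frame $s^{1/2}\partial_s,\partial_u$ along an invariant component of $\Delta$.
Along $\Delta^h$, it becomes primitive after multiplication by $s^{1/2}$.
So in these frames $\Gg$ has class $\lambda=-K_\Gg-\frac12\Delta^h$, and $T_S/\Gg$ has class $\kappa-\lambda$.
The leading term of $t$ with respect to $\Gg$ gives
\[
\big(e\lambda+(m-e)(\kappa-\lambda)\big).\alpha\geq A.\alpha>0,
\]
and hence
\begin{equation}\label{negative}
\big(K_\Gg+\tfrac12\Delta^h\big).\alpha<0.
\end{equation}
Thus $K_\Gg$ is not pseudoeffective.
By a theorem of Miyaoka \cite[Chapter~7]{Bru}, $\Gg$ becomes the foliation of a ruling $\pi:S\to B$ after blowing up $S$.
The inequality \eqref{negative} persists, with $\alpha$ replaced by its pull-back.

Suppose that $k=\Delta.f\geq4$.
Choose a rational section $\sigma$ of $-kK_\Gg$ with $\dv\sigma=2\Delta^h+V$, where $V$ is vertical.
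On the generic fiber of $\pi$, the zeros of $\sigma$ have order $2\leq k$, so $I(\sigma)\neq0$ for an invariant $I$ of some degree $r$.
Along a component of a fiber, $\Gg$ is generated by $\partial_z$ for any function $z$ which is nonconstant on that component.
So Lemma~\ref{invariant} gives $rV\leq\pi^*\dv I(\sigma)$.
Hence $kK_\Gg+2\Delta^h\sim-V$ is $\QQ$-effective.
Since $2/k\leq1/2$, this contradicts \eqref{negative}, and \eqref{condition} holds.

\smallskip
\noindent\underline{Case 2: $\kappa.\alpha>0$.}
We run the minimal model program for $(S,\frac12\Delta)$.
A smooth rational component of $\Delta$ meets the rest of $\Delta$ in at least two points.
Indeed, the residue defines a connected double cover of the component, which is branched only at such points \cite[\S3]{AM}.

Let $E$ be an irreducible curve with $E^2<0$ and $\kappa.E>0$.
If $E\not\subseteq\Delta$, then $E$ is a $(-1)$-curve and $\Delta.E\leq1$.
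If $E\subseteq\Delta$, then $E$ is smooth and rational by adjunction, and $(\Delta-E).E-E^2<4$.
So $E^2=-1$ and $(\Delta-E).E=2$.
In both cases, contracting $E$ keeps $S$ smooth and $\Delta$ nodal, and $\kappa.E\geq\frac12$.

As $-\kappa$ is not pseudoeffective, the program ends either with a ruled surface as in \eqref{condition}, or with $\PP^2$ and a nodal curve $\Delta$ of degree at most $5$.
In the second case $\Delta\neq\emptyset$, because $\mathrm{Br}(\PP^2)=0$.
If $\deg\Delta\leq4$, blow up a smooth point of $\Delta$.
The exceptional curve meets $\Delta$ only once, so the residue along it vanishes, and \eqref{condition} holds.

Suppose finally that $\deg\Delta=5$.
Let $h$ be the pull-back of a line to the original $S$, and let $E_i$ be the total transforms of the contracted curves.
Then $\kappa=\frac12h-\sum a_iE_i$ with $a_i\geq\frac12$, so
\[
\sum E_i.\alpha<h.\alpha.
\]
The strict transform of a plane curve of degree $d$ has class $dh-\sum\mu_iE_i$ with $\mu_i\leq d$.
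It is therefore positive on $\alpha$, and hence visible.
So $t$ is regular on $\PP^2$, is adapted along $\Delta$, and vanishes along the image of $A$.
This contradicts Lemma~\ref{quintic}.
\end{proof}

\begin{Theorem}\label{fibration}
Let $X$ be a normal projective threefold with $T_X$ big.
If $X$ has a fibration, then $X$ is birationally ruled.
\end{Theorem}

\begin{proof}
By Proposition~\ref{conic}, we may assume that the base $B$ is a curve.
The generic fiber $F$ is a smooth projective surface over $k=\CC(B)$ with big tangent bundle, so it is geometrically uniruled.
Run its minimal model program over $k$.
If it ends with a conic bundle, then $X$ has a fibration over a surface, and Proposition~\ref{conic} applies.
Otherwise it ends with a del Pezzo surface $F_0$.
Its tangent bundle is big by Lemma~\ref{basic}, so $K_{F_0}^2\geq5$ by \cite{HLS} (compare \cite[Section~2]{KKL}).
The surface $F_0$ has a $k$-point \cite[IV.6]{Kol}, and so it is rational over $k$ \cite[Theorem~29.4]{Man}.
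\end{proof}

\begin{proof}[Proof of the Main Theorem \textup{(a)} and of the Corollary]
The sheaf $T_Y$ is big by Lemma~\ref{basic}.
Terminal threefolds have isolated singularities, so $Y\to B$ is a fibration when $\dim B>0$.
Now apply Theorem~\ref{fibration} to $Y$ or to $X$.
If $S\times\PP^1$ is rationally connected, then the surface $S$ is rational.
This proves part (a) of the Main Theorem and part (b) of the Corollary.

If $X$ is not rationally connected, its maximal rationally connected quotient is a fibration, so $X$ is birationally ruled.
Conversely, let $A$ be an ample line bundle on a smooth projective surface $S$, and let $X=\PP(\Oo_S\oplus A)$.
Then $T_{X/S}$ is the sum of the two disjoint sections, one of which is nef and big.
So $T_X$ is big.
\end{proof}

\section{Rational Curves with Trivial Normal Bundle}

In this section, $X$ is a smooth projective threefold with $T_X$ big, and we study a family of rational curves with trivial normal bundle on it.
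The study of such a family through the members meeting a given one is due to Hwang \cite{Hwa}.
Lemma~\ref{bound} and the resulting alternative are used in \cite{HL} for Fano manifolds of Picard number one.

\medskip

Let $\Kk$ be an irreducible component of the space of immersed rational curves with trivial normal bundle on $X$.
It is a smooth surface.
The universal family $q:\Uu\to\Kk$ is smooth and proper with fibers $\PP^1$, and the evaluation $e:\Uu\to X$ is \'etale.
We identify a member $\ell$ with the corresponding fiber of $q$.
A general member avoids any given subset of codimension two.

Let $a=\deg e$.
Near a general point of $X$, the family defines $a$ foliations with pairwise distinct directions, which we call the \emph{branches}.
Let $\Ww$ be the complement of the diagonal in $\Uu\times_X\Uu$, with projections $q_1,q_2:\Ww\to\Kk$.
It is \'etale over each factor $\Uu$, and it is proper over $\Kk\times\Kk$.

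For general $[\ell]\in\Kk$, let $B_\ell$ be the smooth completion of $q_1^{-1}([\ell])$.
It is a cover of $\ell$ of degree $a-1$, and it parametrizes the members $\ell'$ meeting $\ell$.
Their tangent directions extend to a line subbundle $\tau\subseteq T_X|_{B_\ell}$.
Projecting to the normal bundle of $\ell$, we get a map
\begin{equation}\label{projection}
\tau\to T_{[\ell]}\Kk\otimes\Oo_{B_\ell}
\end{equation}
which is nonzero on each component.
It defines a morphism $\beta$ from $B_\ell$ to the line of tangent directions of $\Kk$ at $[\ell]$.
For a component $B$ of $B_\ell$, put
\[
\delta(B)=-\deg\tau|_B=\deg(\beta|_B)+\#\{\text{zeros of \eqref{projection} on }B\},
\]
the zeros being counted with multiplicity.
If $\beta|_B$ is constant, then the plane field spanned by the two corresponding branches is locally pulled back from a line field on $\Kk$.
So it is integrable.

\begin{Lem}\label{bound}
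We have $\sum_B\delta(B)\leq1$.
\end{Lem}

\begin{proof}
The product of the $a$ tangent directions defines a section of $\Sym^aT_X\otimes L^{-1}$ without divisorial zeros, for some line bundle $L$.
Its divisor on $\PP(T_X)$ is the total dual VMRT
\[
\breve\Cc\sim a\zeta-\Pi^*L.
\]
This is a prime divisor, swept out by the lifts $\widetilde\ell$ of the members of $\Kk$ given by the trivial quotients of $T_X|_\ell$.
Since $\zeta.\widetilde\ell=0$, Lemma~\ref{repeat} gives $L.\ell>0$.
The section does not vanish anywhere on a general $\ell$.
By Gauss's lemma, $L|_\ell$ is therefore the product of $T_\ell$ and the norm of $\tau$.
Hence $2-\sum\delta(B)=L.\ell>0$.
\end{proof}

\begin{Lem}\label{steady}
If $\delta(B)=0$, then $B\to\ell$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $\Gamma=q_2(B\cap\Ww)$, an irreducible closed curve in $\Kk$.
Near a general point of $B$, the fibers of $q_1$ and $q_2$ span an integrable plane field.
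Its leaf through this point is mapped to a curve by each of $q_1$ and $q_2$.
So $\ell$ lies in a family of distinct members $\ell_s$, parametrized by a disc, with components $B_s\subseteq B_{\ell_s}$ such that $\delta(B_s)=0$ and $q_2(B_s\cap\Ww)=\Gamma$.

The map $q_2:B_s\cap\Ww\to\Gamma$ is proper.
It is unramified, because \eqref{projection} has no zeros on $B_s$.
So $B_s\cap\Ww$ is a finite \'etale cover of the normalization of $\Gamma$.
There are only countably many such covers.
Hence, for uncountably many $s$, we can identify $B_s\cap\Ww$ over $\Gamma$ with one curve $R^\circ$, whose completion we call $R$.

The projections $\varphi_s:R\to\ell_s\cong\PP^1$ are unramified on $R^\circ$, so uncountably many of them have the same ramification divisor $D$.
Only finitely many pencils on $R$ have ramification divisor $D$.
Indeed, the line bundle $M$ of such a pencil satisfies $2M\sim D-K_R$.
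Moreover, the Wronskian map $\mathrm{Gr}(2,H^0(M))\to|D|$ is finite, being a morphism given by linear forms in the Pl\"ucker coordinates.
Thus infinitely many $\varphi_s$ have the same fibers.

Suppose that $\deg\varphi_s\geq2$.
Choose two distinct points of $R^\circ$ in a common fiber, and let $[\ell'],[\ell'']\in\Gamma$ be their images.
For infinitely many $s$, we obtain distinct points $u_s\in\ell'$ and $u_s'\in\ell''$ of $\Uu$ with
\[
e(u_s)=e(u_s')\in e(\ell_s).
\]
As $e$ is quasi-finite, the $u_s$ take infinitely many values.
This is impossible: distinct members meet in finitely many points, and each member is mapped birationally onto its image.
\end{proof}

\begin{Theorem}\label{web}
If the branches span the tangent space at a general point, then $X$ is unirational.
\end{Theorem}

\begin{proof}
\underline{Case 1: $\beta$ is nonconstant on some component $B$.}
By Lemma~\ref{bound}, this component is unique, and $\beta|_B$ is an isomorphism.
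So the component $\Ww_0$ of $\Ww$ which contains these curves is birational to $\Kk\times\PP^1$.
As $\Ww_0$ dominates $X$, it suffices to show that $\Kk$ is rational.

The rational curves $q_2(B)$ cover $\Kk$.
So if $\Kk$ is not rational, it has a dominant rational map $\pi$ to a curve of positive genus.
Then $\pi\circ q_2$ is constant on each $B$, and so $\pi\circ q_2=\psi\circ q_1$ on $\Ww_0$ for a nonconstant rational map $\psi$.
Differentiating along the fibers of $q_2$, we see that $\beta|_B$ takes the constant value $\ker d\psi$, a contradiction.

\smallskip
\noindent\underline{Case 2: $\beta$ is constant on every component.}
Now any two branches span an integrable plane field.
Let $\ell_1,\ldots,\ell_a$ be the branches at a general point $x$, and let $P_1,\ldots,P_a\in\PP^2$ be their directions.
Say that $j$ is \emph{steady along} $i\neq j$ if the component of $B_{\ell_i}$ containing $\ell_j$ has degree one over $\ell_i$.
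The monodromy of $e$ is transitive on the branches, and it preserves collinearity and steadiness.

\smallskip
\noindent\underline{Claim.}
After renumbering, $P_1,P_2,P_3$ are not collinear, and $1$ is steady along both $2$ and $3$.
\smallskip

By Lemmas~\ref{bound} and~\ref{steady}, the branches which are not steady along $i$ form at most one component of $B_{\ell_i}$.
So their directions lie on a line through $P_i$, and their number $c$ is different from $1$.
By transitivity, $c$ does not depend on $i$, and each $j$ is steady along exactly $a-1-c$ branches.

If the claim fails, then the directions of these $a-1-c$ branches lie on a line through $P_j$.
Call a line \emph{heavy} if it contains at least $\max(c+1,a-c)\geq(a+1)/2$ of the points.
Then every $P_j$ lies on a heavy line.
As the points are not collinear, there are two heavy lines.
Counting points, these two lines contain all the $P_j$ and meet in one of them.
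By transitivity, every $P_j$ lies on two heavy lines, so there is a third one.
It contains at most two of the points.
This forces $a=3$ and $c=1$, a contradiction.
The claim is proved.

\smallskip
Let $u\in\Uu$ be the point over $x$ which corresponds to $\ell_1$, and pull back the branches $2$ and $3$ to a neighborhood of $u$.
By steadiness, their leaves are open subsets of rational curves.
Let $\Sigma\subseteq\Uu$ be the Zariski closure of the integral surface through $u$ of the plane field which they span.
It is a surface, because its image in $X$ lies in the closure of the union of the members meeting $\ell_2$.
Two distinct rational curves on $\Sigma$ pass through each point of a Euclidean open subset, so $\Sigma$ is rational.
It dominates $\Kk$, because $P_1,P_2,P_3$ are not collinear.
Thus $\Uu\times_\Kk\Sigma\to\Sigma$ is a $\PP^1$-fibration with a section over a rational surface.
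Its total space is rational and dominates $X$.
\end{proof}

If $a=1$, then $e$ is an open immersion and $q$ is a fibration of $X$.
For the remaining case, we use a minimality assumption.

\begin{Prop}\label{coplanar}
Assume that the branches span a plane at a general point, and that $H^1(X,\Oo_X)=0$.
Let $H$ be a nef and big $\QQ$-divisor on a smooth projective variety with a birational morphism to $X$.
Assume that a general member of $\Kk$ has the least $H$-degree among covering families of rational curves.
Then $X$ is unirational.
\end{Prop}

\begin{proof}
If $\beta$ is nonconstant on some component, then Case~1 of the previous proof applies unchanged.
So assume that the plane field is integrable.
Its general leaf is swept out by the members meeting a given one.
So the leaf is algebraic, and it is rational as before.
Since $H^1(X,\Oo_X)=0$, the leaves are the fibers of a rational map $X\dashrightarrow\PP^1$.
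Resolve this map on a model carrying $H$, and let $\Sigma$ be the generic fiber, a smooth surface over $k=\CC(\PP^1)$.
It suffices to show that $\Sigma$ is unirational over $k$.
A general $\ell$ avoids the centers of the blow-ups, so $K_\Sigma.\ell=-2$.

Let $c$ be the least number such that $K_\Sigma+cH$ is pseudoeffective.
The minimal model program with scaling of $H$ gives a birational morphism $\mu:\Sigma\to\Sigma_0$ over $k$ such that, for $H_0=\mu_*H$,
\[
K_\Sigma+cH=\mu^*(K_{\Sigma_0}+cH_0)+N
\]
with $N$ effective and exceptional, and one of the following holds:
\begin{itemize}
\item $\Sigma_0$ is a del Pezzo surface of Picard number one, and $K_{\Sigma_0}+cH_0\equiv0$;
\item $\Sigma_0$ is a conic bundle with fiber $f$, and $K_{\Sigma_0}+cH_0\equiv bf$ with $b\geq0$.
\end{itemize}
The $k$-points of $\Sigma_0$ are dense \cite[IV.6.10]{Kol}.
So if $\Sigma_0$ is a del Pezzo surface of degree at least $2$, it is unirational over $k$ by \cite[Theorem~29.4]{Man} and \cite{STV}.

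In the other cases, $\Sigma_0$ has a pencil of conics over $\overline k$, whose general member $f$ satisfies $cH.f=2$.
By minimality $cH.\ell\leq2$, that is, $(K_\Sigma+cH).\ell\leq0$.
Hence
\[
(K_{\Sigma_0}+cH_0).\mu_*\ell=0\quad\text{and}\quad N.\ell=0.
\]

Let $\Sigma_0$ be a conic bundle.
If $b>0$, then every general member $\ell$ is a fiber, contrary to $a\geq2$.
So $b=0$ and $K_{\Sigma_0}^2=c^2H_0^2>0$.
Thus there are at most seven singular fibers, and $\Sigma_0$ is unirational over $k$ by \cite[Corollary~8]{KMe}.

Finally, suppose that $\Sigma_0$ is a del Pezzo surface of degree $1$ and Picard number one.
Over $\overline k$, write $cH\equiv-\mu^*K_{\Sigma_0}-\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves.
As $H^2>0$, all $m_i<1$.
Since $N=\sum(1-m_i)E_i$, a general $\ell$ avoids the exceptional locus of $\mu$.
The product of the branches is a section of $\Sym^aT_{\Sigma_0}\otimes L^{-1}$ without divisorial zeros, with $L$ defined over $k$.
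As in Lemma~\ref{bound}, we have $L.\ell=2-\sum\delta(B)>0$.
So $L$ is ample and $T_{\Sigma_0}$ is big, which contradicts \cite{HLS}.
\end{proof}

\section{Fano Threefolds with Terminal Singularities}

In this section, we prove part (b) of the Main Theorem.
The minimal rational curves on $Y$ may pass through singular points.
To compare them with curves on $X$, we use the deformation theory of twisted curves, as in \cite{CT}.

\begin{Lem}\label{deform}
Let $Y$ be a terminal projective threefold and $\mu:W\to Y$ a resolution, with $K_W=\mu^*K_Y+F$.
Let $\nu:\PP^1\to W$ be the normalization of a rational curve $\ell$ which is not contained in the exceptional locus, and write $\nu^*F=\sum a_P\,P$.
Then $\mu(\ell)$ moves in a family of rational curves on $Y$ of dimension at least
\[
-K_W.\ell+\sum_P\lfloor a_P\rfloor.
\]
\end{Lem}

\begin{proof}
Let $\mathcal Y\to Y$ be the Deligne--Mumford stack defined by the local index one covers.
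It has hypersurface singularities.
By Mori's classification \cite{Mor}, the cover at a point of index $r>1$ is a hypersurface in $\CC^4$ on which $\mu_r$ acts with weights $(1,-1,b,c)$, where $b$ is prime to $r$ and the equation has weight $c$.

The map $\mu\circ\nu$ lifts to a representable morphism $\mathcal P\to\mathcal Y$, where $\mathcal P$ is $\PP^1$ with orbifold points $P_1,\ldots,P_k$.
Let $\mathbb T$ be the pull-back of the tangent complex of $\mathcal Y$.
The image meets the smooth locus and $\mathcal Y$ is a local complete intersection.
So the morphism deforms in dimension at least $\chi(\mathbb T)$, relative to the moduli of the pointed source (see \cite[II.1]{Kol} and \cite{CT}).
The latter has dimension $k-3$.
By Riemann--Roch for twisted curves \cite[Theorem~7.2.1]{AGV}, we obtain a family of dimension at least
\[
\chi(\mathbb T)+k-3=-K_Y.\mu(\ell)+\sum_{i=1}^k\big(1-\age_{P_i}\mathbb T\big).
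\]
The map to the space of rational curves on $Y$ is finite-to-one, since the orbifold points are mapped to singular points.

In $\age_{P_i}\mathbb T$, the weights $1$ and $-1$ together contribute $1$, and the two weights $c$ cancel.
So $\age_{P_i}\mathbb T-1$ is the age of $\det\mathbb T$.
This line bundle corresponds to the $\QQ$-divisor $\nu^*(-K_W+F)$ on $\PP^1$.
Its age at a point $P$ is therefore the fractional part of $a_P$.
Since $-K_Y.\mu(\ell)=-K_W.\ell+\sum a_P$, the lemma follows.
\end{proof}

Now let $X\dashrightarrow Y$ be as in part (b) of the Main Theorem.
Thus $Y$ is a terminal Fano threefold of Picard number one, and $H^1(X,\Oo_X)=0$.
Let $\Mm$ be an irreducible component of the space of rational curves on $Y$ which covers $Y$ and has anticanonical degree $l(Y)$.
By minimality, the members through a general point $y$ form a proper family $\Mm_y$.
By bend-and-break \cite[II.5]{Kol}, only finitely many of them pass through any second point.
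So $p=\dim\Mm_y\leq2$, and $\dim\Mm=p+2$.

\subsection{The case $p=0$}\label{case0}
Let $W$ be a common resolution of $X$ and $Y$, and let $\ell\subseteq W$ be the strict transform of a general member of $\Mm$.
It is free, and its deformations are mapped to members of $\Mm$.
So $-K_W.\ell=2$, and $\ell$ is immersed with trivial normal bundle.
A general point of $\Mm$ lies in no other component, so Lemma~\ref{deform} gives $a_P<1$ for all $P$.

A divisor on $W$ which is exceptional over the smooth threefold $X$ has discrepancy at least $1$ over $X$.
Discrepancies do not decrease under the minimal model program \cite[Lemma~3.38]{KMo}, so its coefficient in $F$ is at least $1$.
Therefore $\ell$ avoids the exceptional locus of $W\to X$, and its image has trivial normal bundle in $X$.

If the branches of this family span the tangent space, then $X$ is unirational by Theorem~\ref{web}.
If they span a plane, we apply Proposition~\ref{coplanar} with $H$ the pull-back of $-K_Y$.
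If there is only one branch, then $X$ has a fibration.
As $Y$ is rationally connected \cite{Zha}, part (a) shows that $X$ is rational.

\subsection{The case $p=1$}\label{case1}
Only finitely many members of $\Mm_y$ pass through a singular point of $Y$.
So a general member is a free curve in the smooth locus, and $l(Y)=\dim\Mm=3$.
If $Y$ is non-Gorenstein, we are in the case excluded in the Main Theorem.

Assume that $Y$ is Gorenstein.
Then it is a degeneration of smooth Fano threefolds of Picard number one and of the same index \cite{Nam,JR}.
If the index were at most $2$, these would be covered by rational curves of anticanonical degree $2$ \cite{IP}, and we would have $l(Y)\leq2$.
So the index is at least $3$.
Then $Y$ is a quadric or $\PP^3$ \cite[Section~3.1]{IP}, and $X$ is rational.

\subsection{The case $p=2$}\label{case2}
Here $\Mm$ is unsplit at a general point, and two general points lie on a member of $\Mm$.
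By Cho, Miyaoka and Shepherd-Barron \cite[Theorem~0.1]{CMS}, a normal projective variety with such a family is a finite quotient of projective space.
So $X$ is unirational.
This completes the proof of the Main Theorem.
\qed

\end{document}
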